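\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage,hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\uR}{\underline{R}}
\newcommand{\Xred}{X_{\mathrm{red}}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Tot}{Tot}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
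\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{CorD}{Corollary D}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Moduli of sheaves on arbitrary curves:\\ connectedness and a Lefschetz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study moduli spaces of semistable sheaves on complex projective curves, with no restriction on the singularities or on the nilpotent structure. We prove that on a connected curve they are non-empty and connected, for every polarization, Euler characteristic and positive multirank, as long as no rational component has rank greater than one. When all semistable sheaves are stable, we stratify the locus of sheaves that do not live on the reduced curve by fibrations in affine spaces. This gives a Lefschetz theorem: thickening a curve does not change the integral cohomology of the moduli space in low degrees. For thickenings of a smooth curve of genus at least two the range tends to infinity with the rank, and the range that we obtain for planar thickenings is optimal.
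\end{abstract}

\maketitle

\section*{Introduction}

In this paper a \emph{curve} is any projective scheme $X$ over $\bC$ whose irreducible components have dimension one. It can be reducible, non-reduced and of any embedding dimension. We are interested in the topology of Simpson's moduli spaces of semistable sheaves on $X$.

\subsection*{Motivation}

Sheaves on non-reduced curves make up the most degenerate fibres of the support map on a moduli space of one-dimensional sheaves. The basic example is the nilpotent cone of Higgs pairs on a smooth curve $C$ twisted by a line bundle $L$, which parametrizes sheaves on a multiple of the zero section of $L$. In order to approach this cone for an arbitrary $L$, Savarese and Viviani \cite{SV} analyzed sheaves on ribbons, i.e. on curves that are locally a doubled smooth curve in a surface. Already there the moduli spaces have many components, whose behaviour depends on how the degree of the normal bundle compares with the canonical degree.

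For a curve thickened inside a variety of dimension at least three, the generic stalk of a sheaf is a tuple of commuting nilpotent matrices, so there is no finite list of generic types to start from. One can still ask two basic questions. Do the components fit together into a connected space? How much of its topology comes from the reduced curve? The answers given here do not depend on the normal bundle or on the embedding dimension.

\subsection*{Previous results}

For reduced curves, connectedness is known in rank one on integral curves \cite{AIK} and on locally planar curves \cite{OS,MRV}. In higher rank there are the results of Rego \cite{Reg} on integral planar curves and of Teixidor i Bigas \cite{Tei} on nodal curves.

For non-reduced curves, the results that we are aware of concern the planar case. The general theory of sheaves on primitive multiple curves is due to Dr\'ezet \cite{Dre}. On ribbons, Chen and Kass \cite{CK} studied the irreducible and connected components in generalized rank two, and \cite{SV} studies the irreducible components in every generalized rank. Yuan \cite{Yua} bounded the dimension for multiple curves in surfaces, and Bai and Fang \cite{BF} proved that nilpotent cones are, in most cases, nowhere reduced.

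When $L=\omega_C$ or $\deg L>\deg\omega_C$, and the rank and the degree are coprime, the nilpotent cone is a deformation retract of a smooth variety. Hitchin's Morse theory \cite{Hit} then compares it with the moduli space of vector bundles; see \cite{BGG} for estimates of the indices. That method depends on smoothness, which is not available in general.

\subsection*{Our results}

Let $C_1,\dots,C_s$ be the irreducible components of $\Xred$ and let $g_a$ be the geometric genus of $C_a$. The \emph{multirank} $\uR=(R_1,\dots,R_s)$ of a sheaf is the list of the lengths of its generic stalks. Fix an ample line bundle on $X$, and let $M_X(\uR,\chi)$ be the moduli space of semistable sheaves of multirank $\uR$ and Euler characteristic $\chi$. Our only assumption is
\begin{equation}\label{E:star}
g_a\geq 1\quad\text{whenever}\quad R_a\geq 2. \tag{$*$}
\end{equation}

\begin{ThmA}(see Theorems \ref{T:reduced}, \ref{T:meet})
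Let $X$ be a connected curve and let $\uR$ be a multirank with positive entries that satisfies \eqref{E:star}. Then $M_X(\uR,\chi)$ is non-empty and connected, for every $\chi$ and every polarization.
\end{ThmA}

The passage from $\Xred$ to $X$ rests on a structure theorem. We call $(\uR,\chi)$ \emph{general} if strictly semistable sheaves are excluded for numerical reasons (Definition \ref{D:general}). For $X$ irreducible this means $\gcd(R,\chi)=1$. If all $R_a\leq 1$, every torsion-free sheaf lives on $\Xred$. Otherwise, let $m$ be given by the last applicable line of
\begin{equation}\label{E:m}
m=\begin{cases}
\min\{g_a: R_a\geq 2\} & \text{for any }X,\\
1+(g-1)\lceil (R/5)^{2/3}\rceil & \text{if $\Xred$ is smooth and connected of genus $g$,}\\
1+(g-1)(R-1) & \text{if moreover $X$ is generically planar.}
\end{cases}\tag{$**$}
\end{equation}
Here \emph{generically planar} means that the nilradical is principal at the generic point.

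\begin{ThmB}(see Theorems \ref{T:bounds}, \ref{T:fibration})
Assume that $(\uR,\chi)$ is general and satisfies \eqref{E:star}. There are closed subsets
$$M_{\Xred}(\uR,\chi)=M_0\subseteq M_1\subseteq\dots\subseteq M_N=M_X(\uR,\chi)$$
and, for each $k\geq 1$, a proper bijective morphism $Z_k\to M_k\setminus M_{k-1}$ and a smooth morphism from $Z_k$ to a variety whose fibres are all isomorphic to $\bA^{n_k}$, with $n_k\geq m$.
\end{ThmB}

\begin{ThmC}(see Corollary \ref{C:Lefschetz})
Under the assumptions of Theorem B:
\begin{enumerate}[(1)]
\item the restriction $H^i(M_X(\uR,\chi),\bZ)\to H^i(M_{\Xred}(\uR,\chi),\bZ)$ is bijective for $i\leq 2m-2$ and injective for $i=2m-1$;
\item the pushforward $\CH_i(M_{\Xred}(\uR,\chi))_\bQ\to \CH_i(M_X(\uR,\chi))_\bQ$ is surjective for $i<m$.
\end{enumerate}
\end{ThmC}

Theorem C is false without \eqref{E:star}, and the third value in \eqref{E:m} cannot be increased (Remark \ref{R:sharp}). We now spell out what these theorems say in the situations that motivated them.

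\begin{CorD}(see \S\ref{sub:appl})
\noindent
\begin{enumerate}[(1)]
\item Let $W$ be a polarized complex projective scheme, and let $\Gamma$ be an effective one-cycle on $W$ with connected support and no multiple rational component. The semistable sheaves on $W$ with fundamental cycle $\Gamma$ and given Euler characteristic form a non-empty connected space.
\item Let $C$ be a smooth connected curve of genus $g\geq 1$ and let $V$ be any vector bundle on $C$. The semistable nilpotent cone of integrable Higgs pairs $E\to E\otimes V$ of rank $R\geq2$ and degree $D$ is connected. If $\gcd(R,D)=1$, it has the integral cohomology of the moduli space of stable bundles on $C$ in degrees $\leq 2(g-1)\lceil (R/5)^{2/3}\rceil$. If moreover $V$ is a line bundle, of any degree, this holds in degrees $\leq 2(g-1)(R-1)$.
\end{enumerate}
\end{CorD}

Let us describe the method. A stable sheaf has a unique filtration, compatible with the nilradical, whose graded module is stable; this adapts Simpson's construction for flat connections \cite{Si2}. We cut the sheaf into local pieces and reglue them by automorphisms that are unipotent for this filtration. Regluing is unobstructed on a curve and does not change the graded module, so it sweeps out a whole affine space of stable sheaves. These affine spaces take the place of the downward Morse flows, and stability bounds their dimension from below. On a reduced curve we use instead a fixed point argument of the kind used by Fogarty for Hilbert schemes \cite{Fog}. It leads to sheaves glued along one direction on each branch, and these are connected to each other by a tiling argument in the spirit of Oda and Seshadri \cite{OS}.

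\subsection*{Open questions}

We do not know whether a non-empty $M_X(\uR,\chi)$ can be disconnected when \eqref{E:star} fails, nor whether the exponent $2/3$ is optimal. We make no attempt to list the irreducible components.

\subsection*{Structure of the paper}

Section \ref{Sec:prop} fixes the notation and proves an estimate for sheaves of homomorphisms on reduced curves. Section \ref{Sec:filtr} introduces the Simpson filtration and the associated stratification. In Section \ref{Sec:unip} we bound the Euler characteristic of the sheaf of endomorphisms that raise the filtration, and in Section \ref{Sec:Lef} we deduce Theorems B and C. Section \ref{Sec:conn} proves Theorem A, first for reduced curves and then in general, and Corollary D.

\section{Properties of sheaves on curves}\label{Sec:prop}

All sheaves of modules are coherent, and \emph{torsion-free} means pure of dimension one. We write $\sN$ for the nilradical of $\cO_X$.

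\subsection{Numerical invariants and moduli spaces}

Let $h_a>0$ be the degree of the polarization on $C_a$. For a sheaf $\sF$ of multirank $\uR$, whose entries are allowed to vanish, put $r(\sF)=r(\uR):=\sum h_aR_a$. For a line bundle $L$ on $X$ we have
\begin{equation}\label{E:RR}
\chi(\sF\otimes L)=\chi(\sF)+\sum_a R_a\deg(L_{|C_a}).
\end{equation}
Line bundles lift from $\Xred$ to $X$, so the degrees in \eqref{E:RR} can be chosen freely. In particular the multirank is locally constant in flat families.

Once $(\uR,\chi)$ is fixed, we set $r:=r(\uR)$ and $\mu:=\chi/r$, and we define the \emph{excess} of a sheaf $\sG$ as
$$e(\sG):=\chi(\sG)-\mu\, r(\sG)\in\tfrac1r\bZ.$$
It is additive in exact sequences. A sheaf $\sF$ with invariants $(\uR,\chi)$ is \emph{semistable} (resp. \emph{stable}) if $e(\sG)\leq 0$ (resp. $e(\sG)<0$) for all $0\neq\sG\subsetneq\sF$. It is then torsion-free.

\begin{defi}\label{D:general}
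The pair $(\uR,\chi)$ is \emph{general} if $\mu\, r(\uR')\notin\bZ$ for every $\uR'\neq 0,\uR$ with $0\leq R'_a\leq R_a$.
\end{defi}

\begin{fact}\label{F:moduli}(see \cite[Thm. 1.21]{Si1}, \cite[\S 4.6]{HL})
The S-equivalence classes of semistable sheaves with invariants $(\uR,\chi)$ form a projective scheme $M_X(\uR,\chi)$. If $(\uR,\chi)$ is general, all these sheaves are stable and there is a universal sheaf.
\end{fact}

For the last assertion, note that generality forces $\gcd(\chi,R_1,\dots,R_s)=1$, so that the integers \eqref{E:RR} have no common factor. We identify $M_{\Xred}(\uR,\chi)$ with the closed subset of $M_X(\uR,\chi)$ formed by the polystable sheaves killed by $\sN$.

\subsection{Homomorphisms on reduced curves}

\begin{lemma}\label{L:rank1}
Let $I,J$ be torsion-free sheaves of rank one on an integral curve of geometric genus $g$. Then $\chi(\cHom(I,J))\leq\chi(J)-\chi(I)+1-g$.
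\end{lemma}

\begin{proof}
Regard $I$, $J$ and $H:=\cHom(I,J)$ as fractional ideals, and let $\wt H$ be the line bundle generated by $H$ on the normalization. For a closed point $p$, a general linear combination $h_p$ of generators of $H_p$ generates $\wt H$ at all the points over $p$. Since $h_pI_p\subseteq J_p$, we have
$$0\leq \operatorname{length}(J_p/h_pI_p)=[J_p:I_p]+\operatorname{ord}_p(h_p),$$
where $[J_p:I_p]$ is the relative length and $\operatorname{ord}_p$ is the sum of the valuations over $p$. Summing over $p$ gives $\deg\wt H\leq\chi(J)-\chi(I)$. Finally $\chi(H)\leq\chi(\wt H)=\deg\wt H+1-g$.
\end{proof}

\begin{prop}\label{P:Hom}
Let $T$ and $S$ be torsion-free sheaves on $\Xred$, of multiranks $(t_a)$ and $(s_a)$, with $\sum t_as_a>0$. Assume that every non-zero quotient of $T$ has positive excess and that every non-zero subsheaf of $S$ has negative excess. Then
$$\chi(\cHom(T,S))\leq -1-\sum_a t_as_a(g_a-1).$$
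\end{prop}

\begin{proof}
Number the components so that $t_1\geq\dots\geq t_s$, and put $t_{s+1}=0$. Let $S^{(a)}\subseteq S$ be the largest subsheaf supported on $C_1\cup\dots\cup C_a$. Then $S_a:=S^{(a)}/S^{(a-1)}$ is torsion-free of rank $s_a$ on $C_a$, and
$$\sum_a t_a\,e(S_a)=\sum_a(t_a-t_{a+1})\,e(S^{(a)})<0.$$
The inequality is strict because $S^{(a)}\neq0$ for the last $a$ with $t_a>0$. Now order the components by decreasing $s_a$, and consider the largest torsion-free quotients of $T$ supported on the initial segments. Their kernels form a filtration of $T$ whose graded pieces $T_a$ are torsion-free of rank $t_a$ on $C_a$, and the same summation gives $\sum s_a\,e(T_a)>0$. The terms containing $\mu$ cancel in the difference, so
\begin{equation}\label{E:Abel}
\sum_a\big(t_a\chi(S_a)-s_a\chi(T_a)\big)\leq -1.
\end{equation}

Refine both filtrations so that their graded pieces $I_i$ and $J_j$ are torsion-free of rank one on some component. The functor $\cHom$ is left exact, and it is exact at the generic points. Hence $\chi(\cHom(T,S))\leq\sum_{i,j}\chi(\cHom(I_i,J_j))$. Pairs lying on different components contribute zero, and the result follows from Lemma \ref{L:rank1} and \eqref{E:Abel}.
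\end{proof}

\section{The Simpson filtration}\label{Sec:filtr}

In Sections \ref{Sec:filtr}--\ref{Sec:Lef} the pair $(\uR,\chi)$ is general, and $M:=M_X(\uR,\chi)$.

\subsection{Existence and uniqueness}

Consider the graded $\cO_{\Xred}$-algebra $\cA:=\bigoplus_{i\geq0}\sN^i/\sN^{i+1}$.

\begin{defi}
An \emph{$\sN$-filtration} of a sheaf $\sF\in M$ is a decreasing filtration $(\sF^i)_{i\in\bZ}$, equal to $\sF$ for $i\ll0$ and to $0$ for $i\gg0$, such that $\sN\sF^i\subseteq\sF^{i+1}$. Its \emph{weight} is $w(\sF^\bullet):=\sum_i e(\sF^i)$. The graded $\cA$-module $\gr\sF:=\bigoplus\sF^i/\sF^{i+1}$ is \emph{stable} if each of its non-zero proper graded submodules has negative excess.
\end{defi}

A stable $\gr\sF$ is torsion-free. By considering the excess of the image, one sees that a non-zero homogeneous map between two stable graded modules is an isomorphism. Thus a stable $\gr\sF$ has only scalar endomorphisms of degree zero, and no non-zero endomorphism of any other degree.

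\begin{prop}\label{P:filtr}
Every $\sF\in M$ has an $\sN$-filtration with stable graded module, unique up to a shift of the indices. It is also the unique $\sN$-filtration of maximal weight, up to a shift.
\end{prop}

\begin{proof}
The subsheaves $\sN^i\sF$ form an $\sN$-filtration. All weights are non-positive elements of $\frac1r\bZ$, so there is an $\sN$-filtration $\sF^\bullet$ of maximal weight. Let $G=\bigoplus G^i$ be a graded submodule of $\gr\sF$. Following \cite{Si2}, define $\sF'^{\,i+1}$ as the preimage of $G^i$ in $\sF^i$. This is again an $\sN$-filtration, of weight $w(\sF^\bullet)+e(G)$. Hence $e(G)\leq0$. If $e(G)=0$, then $G$ has multirank $0$ or $\uR$ by generality, and so $G=0$ or $G=\gr\sF$. Therefore $\gr\sF$ is stable.

Suppose that $\sF^\bullet$ and $\sF'^{\,\bullet}$ both have stable graded module, and let $k$ be the largest integer such that $\sF^i\subseteq\sF'^{\,i+k}$ for all $i$. The induced map of graded modules is non-zero, hence an isomorphism. It follows that $\sF^i=\sF'^{\,i+k}$ for all $i$.
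\end{proof}

We call this the \emph{Simpson filtration} of $\sF$, and we write $w(\sF)$ for its weight. We normalize it so that
$$\sF=\sF^0\supsetneq\sF^1\supseteq\dots\supseteq\sF^\ell\supsetneq\sF^{\ell+1}=0.$$
The conditions $\ell=0$, $w(\sF)=0$ and $\sN\sF=0$ are equivalent.

\subsection{The stratification by weight}\label{sub:strat}

Fix $w\leq0$. In a normalized $\sN$-filtration, each non-zero term $\sF^i$ with $i\geq1$ has excess at most $-1/r$. Hence the filtrations of weight $\geq w$ have only finitely many numerical types $\tau=(r(\sF^i),\chi(\sF^i))_i$.

The $\sN$-filtrations of type $\tau$ form a closed subscheme $\mathrm{Fl}_\tau$ of a relative flag Quot scheme of the universal sheaf, and $\mathrm{Fl}_\tau$ is projective over $M$. Therefore
$$M^{\geq w}:=\{\sF: w(\sF)\geq w\}$$
is closed, and so is $M^{>w}$. These countably many closed subsets cover $M$, so one of them equals $M$. At the other end, $M^{\geq0}=M_{\Xred}(\uR,\chi)$.

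For $\tau$ of weight $w$, let $Y_\tau\subseteq \mathrm{Fl}_\tau$ be the preimage of $M\setminus M^{>w}$. It is a fine moduli space for filtered sheaves of type $\tau$ with stable graded module. By Proposition \ref{P:filtr}, the map
\begin{equation}\label{E:strata}
\coprod_{\tau\text{ of weight }w}Y_\tau\longrightarrow M^{\geq w}\setminus M^{>w}
\end{equation}
is proper and bijective.

\section{Endomorphisms raising the filtration}\label{Sec:unip}

Let $\sF\in M$ with $\sN\sF\neq0$, endowed with its Simpson filtration. For $j\geq1$ set
$$\cU^j:=\{\phi\in\cEnd_{\cO_X}(\sF): \phi(\sF^i)\subseteq\sF^{i+j}\text{ for all }i\},\qquad \cU:=\cU^1,\qquad \cV_j:=\cU^j/\cU^{j+1}.$$
The sheaf $\cU$ is non-zero, since it contains the image of $\sN$. Each $\cV_j$ is an $\cO_{\Xred}$-module, and it embeds in the sheaf of $\cA$-linear endomorphisms of $\gr\sF$ of degree $j$. Stability then gives
\begin{equation}\label{E:H0}
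H^0(X,\cV_j)=0\quad\text{for all }j\geq1.
\end{equation}

\begin{thm}\label{T:bounds}
If \eqref{E:star} holds, then $-\chi(\cU)\geq m$, where $m$ is defined in \eqref{E:m}.
\end{thm}

We prove this in \S\ref{sub:arb} for the first value of $m$ and in \S\ref{sub:smooth} for the other two.

\subsection{Arbitrary curves}\label{sub:arb}

By \eqref{E:H0} we have $\chi(\cV_j)\leq0$ for all $j$. So it is enough to bound $\chi(\cU^j)$ for the largest $j$ such that $\cU^j\neq0$.

Let $\Soc\sF\subseteq\sF$ be the subsheaf killed by $\sN$. Let $T^i$ be the quotient of $(\sF^i+\sN\sF)/(\sF^{i+1}+\sN\sF)$ by its torsion, and put
$$S^i:=(\sF^i\cap\Soc\sF)/(\sF^{i+1}\cap\Soc\sF).$$
Every quotient of $T^i$ is a graded quotient of $\gr\sF$, and every subsheaf of $S^i$ is a graded submodule of $\gr\sF$. None of these is the whole of $\gr\sF$, because $\ell\geq1$. Hence each pair $(T^i,S^{i+j})$ satisfies the assumptions on the excess in Proposition \ref{P:Hom}.

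Since $\sN\cU^j\subseteq\cU^{j+1}=0$, the sheaf $\cU^j$ consists of the maps $\sF/\sN\sF\to\Soc\sF$ that raise the induced filtrations by $j$. Passing to graded pieces gives a map
$$\cU^j\longrightarrow\bigoplus_i\cHom(T^i,S^{i+j}).$$
Its kernel is $\cU^{j+1}=0$. It is surjective at the generic points, where $\sF/\sN\sF$ and $\Soc\sF$ are filtered vector spaces. Therefore
$$\chi(\cU^j)\leq\sum_i\chi(\cHom(T^i,S^{i+j})),$$
and at least one of the sheaves on the right is non-zero. If $T^i$ and $S^{i+j}$ both have positive rank on $C_a$, then $R_a\geq2$, so $g_a\geq1$. By Proposition \ref{P:Hom}, each non-zero sheaf on the right has Euler characteristic at most $-\min\{g_a:R_a\geq2\}$. This proves Theorem \ref{T:bounds} for the first value of $m$.

\subsection{Thickenings of a smooth curve}\label{sub:smooth}

Assume now that $C:=\Xred$ is smooth and connected of genus $g\geq1$, with generic point $\eta$ and function field $K$. Then $E:=\gr\sF$ is a vector bundle of rank $R$ on $C$, and $\cV:=\bigoplus_j\cV_j$ is a subsheaf of $\cEnd_{\cO_C}(E)$. Let $u\geq1$ be the rank of $\cV$, so that
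$$-\chi(\cU)=u(g-1)-\deg\cV.$$
The remaining cases of Theorem \ref{T:bounds} follow from Lemmas \ref{L:degree} and \ref{L:rank} below. The first one follows the proof of the tensor product theorem by Ramanan and Ramanathan.

\begin{fact}\label{F:Kempf}(see \cite{Kem}, \cite[\S1]{RR})
Let $W$ be a representation of $\mathrm{GL}_R$ on which the centre acts trivially, and let $0\neq v\in W\otimes K$ lie in the null cone. There is a non-trivial cocharacter $\lambda$ of $\mathrm{SL}_{R}$ over $K$, with weights $\lambda_1>\dots>\lambda_q$ and associated flag $0=\Phi_0\subset\Phi_1\subset\dots\subset\Phi_q=K^R$, with the following properties.
\begin{enumerate}[(i)]
\item Every element of $\mathrm{GL}_R(K)$ that preserves the line $Kv$ preserves the flag.
\item Let $n$ be the lowest $\lambda$-weight occurring in $v$. Some homogeneous polynomial of positive degree on $W_{\geq n}/W_{>n}$ does not vanish on the class of $v$, and is semi-invariant for the stabilizer of the flag with character $\prod_k\det(\Phi_k/\Phi_{k-1})^{c\lambda_k}$ for some $c>0$.
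\end{enumerate}
\end{fact}

\begin{lemma}\label{L:degree}
We have $\deg\cV<0$.
\end{lemma}

\begin{proof}
Let $v$ span the line $\bigwedge^u\cV_\eta\subseteq\bigwedge^u\operatorname{End}_K(E_\eta)$. The cocharacter defining the grading of $E$ acts on $v$ with positive weight, so $v$ lies in the null cone. This cocharacter preserves $Kv$. So do the units of $\cA_\eta$, which commute with $\cV_\eta$ and span $\cA_\eta$. By Fact \ref{F:Kempf}(i), the subbundles $E_k\subseteq E$ with generic fibres $\Phi_k$ are graded $\cA$-submodules.

In a basis adapted to $\lambda$, the polynomial of Fact \ref{F:Kempf}(ii) can be taken with coefficients in $\bC$. If $d$ is its degree, it gives a non-zero map of line bundles
$$(\det\cV)^{d}\longrightarrow\bigotimes_k\det(E_k/E_{k-1})^{c\lambda_k}.$$
Using $\sum_k\lambda_k\rk(E_k/E_{k-1})=0$ and the stability of $E$, we obtain
$$\frac dc\deg\cV\leq\sum_k\lambda_k\,e(E_k/E_{k-1})=\sum_{k<q}(\lambda_k-\lambda_{k+1})\,e(E_k)<0.\qedhere$$
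\end{proof}

The first part of the next lemma is a filtered version of Laffey's lower bound for the dimension of a maximal commutative algebra of matrices \cite{Laf}.

\begin{lemma}\label{L:rank}
We have $R\leq5u^{3/2}$. If $X$ is generically planar, then $u\geq R-1$.
\end{lemma}

\begin{proof}
Choose a coefficient field $K\subseteq\cO_{X,\eta}$. Put $P:=\sF_\eta$, with its filtration $P^\bullet$, so that $\dim_KP=R$ and $\dim_K\cU_\eta=u$. Let $A$ be the image of $\cO_{X,\eta}$ in $\operatorname{End}_K(P)$. Its maximal ideal $\mathfrak m$ lies in $\cU_\eta$, hence $\dim A\leq u+1$. Set
$$t_j:=\dim P/(\mathfrak mP+P^j),\qquad s_j:=\dim(P^j\cap\Soc P).$$
Every linear map $P/(\mathfrak mP+P^j)\to P^j\cap\Soc P$ defines an element of $\cU_\eta$, so $t_js_j\leq u$. For $1\leq j\leq\ell$ both factors are positive, and so each is at most $u$.

Let $j\in[0,\ell]$ be the largest index with $t_j\leq\sqrt u$. The module $P/P^{j+1}$ is generated by $t_j$ elements together with $t_{j+1}-t_j$ elements of $P^j/P^{j+1}$, and the latter are killed by $\mathfrak m$. If $j<\ell$ we have $t_{j+1}\leq u$. If $j=\ell$ we have $t_{\ell+1}-t_\ell\leq\dim P^\ell=s_\ell\leq u$. In both cases
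$$\dim P/P^{j+1}\leq(u+1)\sqrt u+u.$$
Moreover $s_{j+1}\leq\sqrt u$ by the choice of $j$, and $P^{j+1}$ embeds in a sum of $s_{j+1}$ copies of the injective hull of $K$ over $A$. Thus $\dim P^{j+1}\leq(u+1)\sqrt u$, and
$$R\leq2(u+1)\sqrt u+u\leq5u^{3/2}.$$

Suppose now that $A=K[\epsilon]$ with $\epsilon\in\mathfrak m$. Let $\mathfrak n_j$ be the space of $K$-linear endomorphisms of $P$ raising the filtration by $j$, and let $r_i:=\dim P^i/P^{i+1}$. Since $\cA$ is generated in degree one and $\gr\sF$ is indecomposable, $r_i\geq1$ for $0\leq i\leq\ell$. The space $\cU_\eta$ is the kernel of $[\epsilon,-]:\mathfrak n_1\to\mathfrak n_2$. Therefore
$$u\geq\dim\mathfrak n_1/\mathfrak n_2=\sum_{i<\ell}r_ir_{i+1}\geq\sum_{i<\ell}(r_i+r_{i+1}-1)\geq R-1.\qedhere$$
\end{proof}

\section{The Lefschetz theorem}\label{Sec:Lef}

\begin{thm}\label{T:fibration}
Let $\tau$ be a type of negative weight. Then $Y_\tau$ has a finite filtration by closed subsets such that each successive difference, with a suitable scheme structure, is smooth over a variety with all fibres isomorphic to $\bA^n$. Here $n=-\chi(\cU)$ for any sheaf in that difference.
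\end{thm}

\begin{proof}
Write $Y=Y_\tau$. For a point $y$ of $Y$ with values in a scheme $T$, let $\sF_y$ be the corresponding filtered sheaf on $X\times T$, and define $\cU^j_y$ and $\cV_{j,y}$ as in Section \ref{Sec:unip}. The sheaf of groups $1+\cU_y$ has the central series $1+\cU_y^j$, whose quotients $\cV_{j,y}$ are quasi-coherent. In particular its torsors are trivial on affine open sets.

Write $y\sim y'$ if, locally on $T$, there is an isomorphism of graded $\cA$-modules $\gr\sF_y\to\gr\sF_{y'}$ that lifts, locally on $X\times T$, to isomorphisms of filtered sheaves. This is an equivalence relation on the functor of points of $Y$.

\smallskip
\underline{Step 1:} \emph{The points equivalent to $y$ correspond to the torsors under $1+\cU_y$.}

Twisting $\sF_y$ by a torsor gives a flat family of filtered sheaves with the same graded module. A proper non-zero subsheaf has the same excess as its graded module, so the members of the new family are stable. We thus get a point $y'\sim y$.

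Conversely, let $y'\sim y$. The local lifts of the given isomorphism of graded modules form a torsor, and twisting by it gives $\sF_{y'}$. The isomorphism is unique up to a unit on $T$, because stable graded modules are simple. Such a unit lifts to $\sF_y$, so the torsor depends only on $y'$. The torsors have no non-trivial automorphisms, because stable sheaves are simple. Hence these local constructions glue over $T$, and they are inverse to each other.

\smallskip
\underline{Step 2:} \emph{Flattening.}

Choose a finite morphism $\pi:X\to\bP^1$ and a surjection $G\to\pi_*\cO_X$ from a vector bundle. The direct image $\mathcal E$ of the universal sheaf is a vector bundle on $\bP^1\times Y$, filtered by subbundles. Let $\cEnd^j(\mathcal E)$ be the bundle of its endomorphisms raising the filtration by $j$. Taking commutators with $G$ gives a map of vector bundles
$$\gamma_j:\cEnd^j(\mathcal E)\longrightarrow\cHom(G\otimes\mathcal E,\mathcal E),$$
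and $\pi_*\cU_y^j$ is the kernel of $y^*\gamma_j$ for every $y$.

Take the common flattening stratification of $Y$ for the cokernels of the $\gamma_j$. By the semicontinuity of Hilbert polynomials, its strata are the successive differences of a filtration by closed subsets. Let $Z$ be a stratum. Over $Z$ the sheaves $\cU^j$ are flat and commute with base change, and hence so do the $\cV_j$.

If $y$ factors through $Z$ and $y'\sim y$, then $y'$ factors through $Z$. Indeed, $y^*\gamma_j$ and $y'^*\gamma_j$ are isomorphic over affine open subsets of $\bP^1\times T$, so the cokernels for $y'$ are flat. They have the same Hilbert polynomials as those for $y$, because twisting does not change the central quotients $\cV_j$.

\smallskip
\underline{Step 3:} \emph{The relation on $Z$ is a tower of affine bundles.}

By \eqref{E:H0} and base change, the groups $H^1(X,\cV_j)$ form a vector bundle $V_j$ on $Z$ of rank $-\chi(\cV_j)$. For $T$ affine over $Z$ we have
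$$H^0(X\times T,\cV_j)=H^2(X\times T,\cV_j)=0,\qquad H^1(X\times T,\cV_j)=\Gamma(T,V_j).$$
Put $\Gamma_j:=(1+\cU)/(1+\cU^{j+1})$, and let $\mathcal R_j$ be the functor of $\Gamma_j$-torsors on $Z$-schemes, so that $\mathcal R_0=Z$. Consider the central extension
$$0\to\cV_j\to\Gamma_j\to\Gamma_{j-1}\to1.$$
Over an affine $T$, the vanishing of $H^2$ shows that every $\Gamma_{j-1}$-torsor lifts to $\Gamma_j$. The group $\Gamma(T,V_j)$ acts transitively on the lifts. It acts freely because, by the vanishing of $H^0$, the $\Gamma_{j-1}$-torsors have no non-trivial automorphisms. Thus $\mathcal R_j\to\mathcal R_{j-1}$ is a torsor under the pullback of $V_j$.

By Steps 1 and 2, the relation $\sim$ on $Z$ is represented by the scheme $\mathcal R:=\mathcal R_\ell$. Its first projection to $Z$ is a tower of torsors under vector bundles, of total rank $n=-\chi(\cU)$.

\smallskip
\underline{Step 4:} \emph{The quotient.}

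The quotient $Z/\mathcal R$ by this smooth equivalence relation is an algebraic space \cite[Tag 04S6]{Sta}, quasi-separated and of finite type. The map $Z\to Z/\mathcal R$ is smooth, and its fibres are those of $\mathcal R\to Z$, hence isomorphic to $\bA^n$. By \cite[Tag 06NH]{Sta} and Noetherian induction, $Z/\mathcal R$ has a finite filtration by closed subsets whose successive differences are varieties. It remains to pull this filtration back to $Z$.
\end{proof}

Theorem B follows from \eqref{E:strata} and Theorems \ref{T:bounds} and \ref{T:fibration}.

\begin{cor}\label{C:Lefschetz}
Assume \eqref{E:star} and put $M^\circ:=M\setminus M_{\Xred}(\uR,\chi)$. Then $H^i_c(M^\circ,\bZ)=0$ for $i<2m$, and $\CH_i(M^\circ)_\bQ=0$ for $i<m$. Consequently Theorem C holds.
\end{cor}

\begin{proof}
A proper bijection preserves cohomology with compact supports and rational Chow groups. By the localization sequences, it suffices to prove both vanishings for each of the fibrations $f:Z_k\to B$ constructed above.

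By base change, $R^if_!\bZ=0$ for $i<2n_k$, and the Leray spectral sequence gives the first vanishing. For the second, after stratifying $B$ we may assume that $f$ has a section over a finite \'etale cover $B'\to B$. Then $Z_k\times_BB'\to B'$ is a pullback of $\mathcal R\to Z$, hence a tower of affine bundles. Its Chow groups vanish in dimensions $<n_k$, and they surject rationally onto those of $Z_k$.
\end{proof}

\begin{rmk}\label{R:sharp}
\noindent
\begin{enumerate}[(1)]
\item Let $X$ be a double line in $\bP^2$. Then $\cO_X$ is stable with $(R,\chi)=(2,1)$, whereas $M_{\bP^1}(2,1)$ is empty. So Theorem C fails without \eqref{E:star}.
\item Let $g\geq2$ and $X=RC\subset\Tot(\omega_C)$, and consider Higgs bundles of degree $1$. Take a stable bundle $E_0$ of rank $R-1$ and degree $1$, and a line bundle $E_1$ of degree $0$ admitting a non-zero map $E_0\to E_1\otimes\omega_C$. Such an $E_1$ exists because $\chi(E_0^*\otimes\omega_C)\geq0$. Then $E_0\oplus E_1$ is a stable $\Gm$-fixed Higgs bundle, of Morse index
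$$2h^1(E_0^*\otimes E_1)=2+2(g-1)(R-1)=2m.$$
Since Hitchin's Morse function is perfect \cite{Hit}, the restriction map of Theorem C is not injective in degree $2m$.
\end{enumerate}
\end{rmk}

\section{Connectedness}\label{Sec:conn}

From now on $\uR$ satisfies \eqref{E:star}, but $(\uR,\chi)$ need not be general.

\subsection{Reduced curves}

\begin{thm}\label{T:reduced}
If $X$ is reduced and connected and all $R_a$ are positive, then $M_X(\uR,\chi)$ is non-empty and connected.
\end{thm}

Let $\nu:\wt X=\coprod\wt C_a\to X$ be the normalization. Choose a finite set $\Sigma\subset X$ that contains the singular points and meets every component. Put
$$B:=\nu^{-1}(\Sigma),\qquad B_p:=\nu^{-1}(p),\qquad B^a:=B\cap\wt C_a,\qquad\theta_a:=\mu h_aR_a.$$
Thus $\sum\theta_a=\chi$, and $B$ is the set of edges of a connected bipartite graph whose vertices are the components and the points of $\Sigma$. For $x\in\bR^B$ and $J\subseteq B$ we write $x(J):=\sum_{b\in J}x_b$.

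\begin{defi}\label{D:standard}
A \emph{pair} is an inclusion $E'\subset E$ of vector bundles of multirank $\uR$ on $\wt X$ with $E/E'\cong\bigoplus_{b\in B}\bC_b=\bC^B$. Given subspaces $\Lambda_p\subseteq\bC^{B_p}$ for $p\in\Sigma$, the preimage $\sF\subseteq\nu_*E$ of $\bigoplus\Lambda_p$ is called a \emph{standard sheaf}. Its \emph{type} consists of the integers $d_a:=\chi(E'_{|\wt C_a})$ and $\dim\Lambda_p$. A vector $\alpha\in[0,1]^B$ \emph{balances} $\sF$ if
$$d_a+\alpha(B^a)=\theta_a\quad\text{for all }a,\qquad \dim(\Lambda_p\cap\bC^J)\leq\alpha(J)\quad\text{for all $p$ and all }J\subseteq B_p,$$
with equality for $J=B_p$.
\end{defi}

A balanced standard sheaf has invariants $(\uR,\chi)$. A pair amounts to a bundle $E'$ together with a line in its fibre at each $b\in B$. Hence the standard sheaves of a given type are parametrized by an irreducible stack.

Theorem \ref{T:reduced} is the combination of Propositions \ref{P:tiling} and \ref{P:Borel} below. Both rely on the following existence statement for semistable parabolic bundles.

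\begin{lemma}\label{L:parabolic}
Let $d_a\in\bZ$ and $\alpha\in[0,1]^B$ satisfy $d_a+\alpha(B^a)=\theta_a$ for all $a$. There is a pair with $\chi(E'_{|\wt C_a})=d_a$ on which every standard sheaf balanced by $\alpha$ is semistable.
\end{lemma}

\begin{proof}
For a subbundle $W\subseteq E'_{|\wt C_a}$, let $J(W)\subseteq B^a$ be the set of points where $W$ contains the line defining $E$. We claim that the pair can be chosen so that
\begin{equation}\label{E:par}
\chi(W)+\alpha(J(W))\leq\mu h_a\rk W\quad\text{for all $a$ and all }W.
\end{equation}
For $W=0$ and $W=E'_{|\wt C_a}$ this is an equality, so we may assume $R_a\geq2$, and then $g_a\geq1$. Let $W$ and the quotient have ranks $r_1,r_2>0$ and Euler characteristics $\chi_1,\chi_2$, and let $J=J(W)$. The dimension of the stack of pairs on $\wt C_a$ exceeds that of the stack of pairs with such a subbundle by
$$r_1r_2(g_a-1)+(r_2\chi_1-r_1\chi_2)+r_2|J|.$$
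If $W$ violates \eqref{E:par}, then $r_2(\chi_1+\alpha(J))>r_1(\chi_2+\alpha(B^a\setminus J))$, so this number is positive. There are countably many numerical possibilities, and hence a very general pair satisfies \eqref{E:par}.

Let $\sF$ be a standard sheaf on such a pair, balanced by $\alpha$, and let $\sG\subseteq\sF$. Let $W_a\subseteq E'_{|\wt C_a}$ be the subbundle with the same generic fibre as $\sG$, and put $J=\bigcup_aJ(W_a)$. Then $\sG\cap\nu_*E'$ has finite colength in $\bigoplus\nu_*W_a$, and the image of $\sG$ in $\Lambda_p$ lies in $\bC^{J\cap B_p}$. Hence
$$\chi(\sG)\leq\sum_a\chi(W_a)+\alpha(J)\leq\mu\,r(\sG).\qedhere$$
\end{proof}

\begin{prop}\label{P:tiling}
Semistable balanced standard sheaves exist, and they all lie in one connected component of $M_X(\uR,\chi)$.
\end{prop}

\begin{proof}
Fix integers $(c_p)_{p\in\Sigma}$ with sum $\chi$, and consider the real affine space
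$$\mathfrak A:=\{x\in\bR^B: x(B_p)=c_p\text{ for all }p,\ \ x(B^a)=\theta_a\text{ for all }a\}.$$
It is non-empty, because the bipartite graph is connected and the two prescribed totals agree. For each $n\in\bZ^B$ such that the cube $n+[0,1]^B$ meets $\mathfrak A$, let $M(n)\subseteq M_X(\uR,\chi)$ be the set of classes of semistable standard sheaves of type
\begin{equation}\label{E:type}
d_a=n(B^a),\qquad\dim\Lambda_p=c_p-n(B_p).
\end{equation}
It is the image of an open part of an irreducible stack, so it is connected.

Let $\sF$ be a semistable standard sheaf balanced by $\alpha$. The equations \eqref{E:type} have an integral solution $n$, again because the graph is connected and the totals agree. Then $n+\alpha\in\mathfrak A$, so $\sF\in M(n)$.

The cubes form a locally finite closed cover of the connected space $\mathfrak A$. It therefore suffices to find, for each $x\in\mathfrak A$, a sheaf that lies in $M(n')$ for every cube $n'+[0,1]^B$ containing $x$.

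Put $n:=\lfloor x\rfloor$, $\alpha:=x-n$ and $B_p^+:=\{b\in B_p:\alpha_b>0\}$. Take a general subspace $\Lambda_p\subseteq\bC^{B_p^+}$ whose dimension is the integer $\alpha(B_p)$. For $J\subseteq B_p^+$ we have
$$\dim(\Lambda_p\cap\bC^J)=\max\Big\{0,\ |J|-\sum_{b\in B_p^+}(1-\alpha_b)\Big\}\leq\alpha(J).$$
So Lemma \ref{L:parabolic}, applied with $d_a=n(B^a)$, gives a semistable standard sheaf $\sF_x\in M(n)$.

The other cubes containing $x$ are obtained by lowering $n_b$ by one for $b$ in some subset $I\subseteq\{b:\alpha_b=0\}$. At each $b\in I$, replace $E$ with $E'$, and replace $E'$ with a subsheaf of colength one. The same sheaf $\sF_x$ is standard on the new pair, with subspaces $\Lambda_p\oplus\bC^{I\cap B_p}$. This is the type attached to the new cube.
\end{proof}

For the second proposition we need the description of the weight polytopes of a Grassmannian.

\begin{fact}\label{F:polytope}(see \cite{Edm}, \cite{GGMS})
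Let $\Gm^s$ act on $V=\bigoplus_aV_a$ by scaling the summands, and let $\Lambda\subseteq V$ be a subspace. The convex hull of the weights of the non-zero Pl\"ucker coordinates of $\Lambda$ is the set of $y\in\bR^s$ such that
$$\sum_{a\in I}y_a\geq\dim\Big(\Lambda\cap\bigoplus_{a\in I}V_a\Big)\quad\text{for all }I\subseteq\{1,\dots,s\},$$
with equality for $I=\{1,\dots,s\}$.
\end{fact}

\begin{prop}\label{P:Borel}
Every connected component of $M_X(\uR,\chi)$ contains a semistable balanced standard sheaf.
\end{prop}

\begin{proof}
Let $\sF$ be semistable and let $E_0$ be the quotient of $\nu^*\sF$ by its torsion. Choose an effective divisor $\Delta$ supported on $B$ such that $\nu_*E_0(-\Delta)\subseteq\sF\subseteq\nu_*E_0$, and put $V=\bigoplus_aV_a:=H^0(E_{0|\Delta})$. The sheaves lying between $\nu_*E_0(-\Delta)$ and $\nu_*E_0$, with Euler characteristic $\chi$, form a closed subset $Q$ of a Grassmannian of $V$.

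\smallskip
\underline{Step 1:} \emph{A fixed point.}

The torus $\mathbb T=\Gm^s$ acts on $Q$ by scaling the $V_a$. Twist the Pl\"ucker linearization by the rational character $y_a:=\theta_a-\chi(E_0(-\Delta)_{|\wt C_a})$. By Fact \ref{F:polytope}, a sheaf $\sG\in Q$ is then $\mathbb T$-semistable if and only if
\begin{equation}\label{E:subcurve}
\chi(\sG_I)\leq\sum_{a\in I}\theta_a\quad\text{for all }I,
\end{equation}
where $\sG_I$ is the largest subsheaf supported on $\bigcup_{a\in I}C_a$. In particular $\sF$ is $\mathbb T$-semistable.

For each $b\in B$ choose a complete flag in the fibre of $E_0$ at $b$. Let $\mathfrak h_b$ be the ring of endomorphisms of the completed stalk $\widehat E_{0,b}$ that preserve the flag, and let $\mathfrak j_b$ be its radical. The group $\prod_b(1+\mathfrak j_b)$ acts on $V$ through a unipotent group $U$. This group commutes with $\mathbb T$ and with $\cO_X$, so it preserves $Q$.

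Let $Z\subseteq Q$ be the closure of the orbit of $\sF$ under $\mathbb T\times U$; it is irreducible. By Borel's theorem, $U$ has a fixed point on the non-empty projective variety $Z/\!\!/\mathbb T$. The unique closed semistable $\mathbb T$-orbit over this point is preserved by $U$. The action of $U$ on it is given by a homomorphism to a quotient of $\mathbb T$, so it is trivial. We obtain a sheaf $\sF_0\in Z$ that is fixed by $U$ and satisfies \eqref{E:subcurve}.

\smallskip
\underline{Step 2:} \emph{The sheaf $\sF_0$ is standard and balanced.}

For $b\in B_p$, let $L_b\subseteq\widehat E_{0,b}$ be the projection of the completed stalk of $\sF_0$ at $p$. Invariance under $1+\mathfrak j_b$ shows that this stalk contains $\mathfrak j_bL_b$. The $\mathfrak h_b$-lattices form a chain with successive quotients of length one, and $\mathfrak j_b$ takes each of them onto the next. Hence the lattices $\mathfrak j_bL_b\subset\mathfrak h_bL_b$ define a pair $E'\subset E$ inside $E_0$, and $\nu_*E'\subseteq\sF_0\subseteq\nu_*E$. So $\sF_0$ is standard, with some invariants $d_a$ and some subspace $\Lambda=\bigoplus\Lambda_p\subseteq\bC^B$.

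Apply Fact \ref{F:polytope} to $\Lambda\subseteq\bigoplus_a\bC^{B^a}$. By \eqref{E:subcurve}, the vector $(\theta_a-d_a)_a$ is a convex combination of the vectors $(|\beta\cap B^a|)_a$, where $\beta\subseteq B$ runs over the indices of the non-zero Pl\"ucker coordinates of $\Lambda$. Let $\alpha$ be the same convex combination of the indicator vectors of the sets $\beta$. Each projection $\Lambda\to\bC^\beta$ is an isomorphism. Hence $|\beta\cap J|\geq\dim(\Lambda_p\cap\bC^J)$ for $J\subseteq B_p$, with equality for $J=B_p$. Thus $\alpha$ balances $\sF_0$.

\smallskip
\underline{Step 3:} \emph{Moving the bundle.}

Let $\mathfrak B$ be the stack of bundles $\wt E_0$ on $\wt X$, with the ranks and degrees of $E_0$, together with an isomorphism $\wt E_{0|\Delta}\cong E_{0|\Delta}$. It is irreducible. Taking preimages in $\nu_*\wt E_0$ gives a flat family of sheaves on $X$ over the irreducible stack $\mathfrak B\times Z$, and $\sF$ is a member of it.

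Let $\wt E'\subset\wt E$ be the pair given by Lemma \ref{L:parabolic} for $(d_a)$ and $\alpha$. At each $b\in B$ choose an isomorphism between the stalks of $\wt E'\subset\wt E$ and of $E'\subset E$. Transporting the lattices $E_{0,b}\supseteq E_b$ by these isomorphisms gives a bundle $\wt E_0\supseteq\wt E$ and a point of $\mathfrak B$. The member of the family at $(\wt E_0,\sF_0)$ is the standard sheaf on $\wt E'\subset\wt E$ with subspaces $\Lambda_p$. It is balanced by $\alpha$, hence semistable. The semistable locus of $\mathfrak B\times Z$ is open, hence connected, and this concludes the proof.
\end{proof}

\subsection{Non-reduced curves}

Together with Theorem \ref{T:reduced}, the next result proves Theorem A.

\begin{thm}\label{T:meet}
Let $X$ be any curve and let $\uR\neq0$ satisfy \eqref{E:star}. Then every connected component of $M_X(\uR,\chi)$ meets $M_{\Xred}(\uR,\chi)$.
\end{thm}

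\begin{proof}
If all $R_a\leq1$ there is nothing to prove. If $(\uR,\chi)$ is general, the statement is Theorem C in degree zero.

In the remaining cases we argue by induction on $\sum R_a$. Let $Z$ be a connected component. Suppose that $Z$ contains a polystable sheaf $\sF_1\oplus\sF_2$ with both summands non-zero. Their multiranks satisfy \eqref{E:star}, so we conclude by induction, using the continuity of the direct sum map. We may thus assume that $Z$ contains a stable sheaf $\sF$. We reduce to the general case by attaching a rational tail.

After twisting by a power of the polarization, we have $\chi>0$. Choose a point $x$ in the support of $\sF$, and glue a copy of $\bP^1$ to $X$ at $x$. This gives a curve $X^+$ with $\cO_{X^+}=\cO_X\times_{\bC}\cO_{\bP^1}$. Let $n>\chi$ be a multiple of $\chi$, and polarize $X^+$ with degree $nh_a$ on $C_a$ and degree $1$ on the tail. Put $M^+:=M_{X^+}((\uR,1),\chi)$. Condition \eqref{E:star} still holds. The slope is $\mu^+=\chi/(nr+1)\in(0,1)$, and the new invariants are general because $\gcd(\chi,nr+1)=1$.

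\smallskip
\underline{Claim 1:} \emph{Removing the tail defines a continuous map $\rho:M^+\to M_X(\uR,\chi)$.}

Let $\sG\in M^+$. Let $\sG'$ be its largest subsheaf supported on the tail, and let $\sG''$ be its largest torsion-free quotient supported on the tail. These are line bundles on $\bP^1$, and $\sG''(-x)\subseteq\sG'\subseteq\sG''$. Stability gives $\chi(\sG')<\mu^+<\chi(\sG'')$, so $\chi(\sG')=0$. Therefore $\rho(\sG):=\sG/\sG'$ is a torsion-free sheaf on $X$ with invariants $(\uR,\chi)$.

If $\sF_1\subseteq\rho(\sG)$ has $r(\sF_1)=r_1$, the stability of $\sG$ applied to the preimage of $\sF_1$ gives
$$\chi(\sF_1)\leq\mu^+(nr_1+1)<\mu r_1+\tfrac1r.$$
Hence $\rho(\sG)$ is semistable. It is the only quotient of $\sG$ with invariants $((\uR,0),\chi)$. So the relative Quot scheme of such quotients is proper and bijective over $M^+$, and its universal quotient shows that $\rho$ is continuous.

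\smallskip
\underline{Claim 2:} \emph{The stable sheaf $\sF$ lies in the image of $\rho$.}

Choose a surjection $\sF\to\bC_x$ and set $\sG:=\ker(\sF\oplus\cO_{\bP^1}\to\bC_x)$. It is an extension of $\sF$ by $\cO_{\bP^1}(-1)$, and we check that it is stable. Let $0\neq\sG_1\subsetneq\sG$ have image $\sF_1\subseteq\sF$, and put $r_1=r(\sF_1)$. Then $\chi(\sG_1)\leq\chi(\sF_1)$.
\begin{itemize}
\item If $r_1=0$, then $\chi(\sG_1)\leq0<\mu^+$.
\item If $0<r_1<r$, then $\chi(\sG_1)\leq\mu r_1-\frac1r<\mu^+nr_1$.
\item If $r_1=r$ and $\sG_1$ has rank zero on the tail, then $\sF_1\subseteq\ker(\sF\to\bC_x)$, and therefore $\chi(\sG_1)\leq\chi-1<\mu^+nr$.
\item If $\sG_1$ has multirank $(\uR,1)$, then $\chi(\sG_1)<\chi$.
\end{itemize}
This proves Claim 2.

\smallskip
By the two claims, $\rho^{-1}(Z)$ is a non-empty union of connected components of $M^+$. By the general case it contains a sheaf on $X^+_{\mathrm{red}}$. Its image under $\rho$ is a point of $Z\cap M_{\Xred}(\uR,\chi)$.
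\end{proof}

\subsection{Support maps and nilpotent cones}\label{sub:appl}

\begin{proof}[Proof of Corollary D]
Write $\Gamma=\sum R_aC_a$ and let $\mathcal I\subseteq\cO_W$ be the ideal of its reduced support. A torsion-free sheaf with fundamental cycle $\Gamma$ is killed by $\mathcal I^{\max R_a}$ at the generic points, hence everywhere. So the space in (1) is $M_X(\uR,\chi)$ for the curve $X$ defined by this power of $\mathcal I$, and Theorem A applies.

For (2), the spectral correspondence identifies semistable nilpotent integrable pairs of rank $R$ and degree $D$ with semistable sheaves on $\Tot(V)$ with cycle $RC$ and $\chi=D+R(1-g)$. As above, these are the sheaves on an infinitesimal neighbourhood $X$ of the zero section. This curve is planar when $V$ is a line bundle. We conclude by Theorems A and C.
\end{proof}

\begin{thebibliography}{GGMS}

\bibitem[AIK]{AIK} A. Altman, A. Iarrobino, S. Kleiman, \emph{Irreducibility of the compactified Jacobian}, in: Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 1--12.

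\bibitem[BF]{BF} D. Z. Bai, D. Fang, \emph{Non-reduced components of global nilpotent cones}, arXiv:2604.01331.

\bibitem[BGG]{BGG} S. Bradlow, O. Garc\'ia-Prada, P. Gothen, \emph{Homotopy groups of moduli spaces of representations}, Topology 47 (2008), 203--224.

\bibitem[CK]{CK} D. Chen, J. L. Kass, \emph{Moduli of generalized line bundles on a ribbon}, J. Pure Appl. Algebra 220 (2016), 822--844.

\bibitem[Dre]{Dre} J.-M. Dr\'ezet, \emph{Faisceaux coh\'erents sur les courbes multiples}, Collect. Math. 57 (2006), 121--171.

\bibitem[Edm]{Edm} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in: Combinatorial structures and their applications, Gordon and Breach, 1970, 69--87.

\bibitem[Fog]{Fog} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968), 511--521.

\bibitem[GGMS]{GGMS} I. Gelfand, M. Goresky, R. MacPherson, V. Serganova, \emph{Combinatorial geometries, convex polyhedra, and Schubert cells}, Adv. Math. 63 (1987), 301--316.

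\bibitem[Hit]{Hit} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987), 59--126.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Kem]{Kem} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.

\bibitem[Laf]{Laf} T. Laffey, \emph{The minimal dimension of maximal commutative subalgebras of full matrix algebras}, Linear Algebra Appl. 71 (1985), 199--212.

\bibitem[MRV]{MRV} M. Melo, A. Rapagnetta, F. Viviani, \emph{Fine compactified Jacobians of reduced curves}, Trans. Amer. Math. Soc. 369 (2017), 5341--5402.

\bibitem[OS]{OS} T. Oda, C. S. Seshadri, \emph{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. 253 (1979), 1--90.

\bibitem[RR]{RR} S. Ramanan, A. Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984), 269--291.

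\bibitem[Reg]{Reg} C. J. Rego, \emph{Compactification of the space of vector bundles on a singular curve}, Comment. Math. Helv. 57 (1982), 226--236.

\bibitem[SV]{SV} M. Savarese, F. Viviani, \emph{Moduli of sheaves on ribbons}, arXiv preprint, 2025.

\bibitem[Si1]{Si1} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES 79 (1994), 47--129.

\bibitem[Si2]{Si2} C. Simpson, \emph{Iterated destabilizing modifications for vector bundles with connection}, Contemp. Math. 522 (2010), 183--206.

\bibitem[Sta]{Sta} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Tei]{Tei} M. Teixidor i Bigas, \emph{Moduli spaces of vector bundles on reducible curves}, Amer. J. Math. 117 (1995), 125--139.

\bibitem[Yua]{Yua} Y. Yuan, \emph{Sheaves on non-reduced curves in a projective surface}, Sci. China Math. 66 (2023), 237--250.

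\end{thebibliography}

\end{document}
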